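\documentclass{amsart}
\usepackage{mathrsfs,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\SA{\mathscr A_{\rm def}}
\newcommand\SE{\mathscr E}
\newcommand\SN{\mathscr N}
\newcommand\SX{\mathscr X}
\newcommand\CJ{\mathcal J}
\newcommand\CD{\mathcal D}
\newcommand\fg{\mathfrak g}

\begin{document}

\title[Derivatives of hypoelliptic harmonic maps]{Derivative formulas and gradient estimates for hypoelliptic harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Bismut's formula expresses the differential of a harmonic map through the deformed anti-development of its image martingale. We find the bracket condition that governs this formula for degenerate diffusions, and a second one that governs the associated adapted control problem. Both conditions are sufficient at every point and necessary on a dense open set. For analytic systems they characterize validity at all points. This answers two questions of Arnaudon and Thalmaier. The formula holds in step two and can fail in step three. Nevertheless, the gradient estimate of Cheng and Choi is shown to hold locally for every H\"ormander operator, with arbitrary drift and step. The estimate covers regular balls up to the optimal radius, and its constant depends on the target only through that radius and an upper curvature bound.
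\end{abstract}

\maketitle
\tableofcontents

\noindent{\em Keywords}: Hypoelliptic diffusion, harmonic map, Bismut formula, adapted control, gradient estimate

\section{Introduction}\label{S1}\noindent
Let $A_0,A_1,\dots,A_r$ be smooth vector fields on an $n$-dimensional manifold $M$, and let $Z$ be a Brownian motion in $\R^r$ with its completed natural filtration. We write $X$ for the solution of the Stratonovich equation
\[
\delta X=A_0(X)\,dt+\sum_jA_j(X)\,\delta Z^j,\qquad X_0=x,
\]
and $X_{s*}\colon T_xM\to T_{X_s}M$ for the derivative flow. Sums over $j$ always run from $1$ to $r$. The generator is $L=A_0+\frac12\sum_jA_j^2$, and our standing hypothesis is
\begin{equation}\tag{H}
\operatorname{Lie}(A_0,A_1,\dots,A_r)(y)=T_yM\quad\text{for all }y\in M.
\end{equation}

Let $N$ be a manifold with a torsion-free connection $\nabla$. For a smooth map $u$ from an open subset of $M$ to $N$, put $Vu=du(V)$, and let $\nabla_i$ be the covariant derivative along $A_i$ in $u^*TN$. The map is \emph{harmonic} if
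\begin{equation}\label{harm}
A_0u+\tfrac12\sum_j\nabla_j(A_ju)=0,
\end{equation}
that is, if it sends $L$-diffusions to $\nabla$-martingales. The nonlinear heat equation is the case of the operator $L-\partial_t$ on $\R\times M$, for which (H) is the parabolic H\"ormander condition.

Denote by $\Theta_s\colon T_{u(x)}N\to T_{u(X_s)}N$ the damped parallel transport along $u(X)$, see \cite[Sect.~8]{AT10}. The deformed anti-development of $u(X)$ is
\[
\SA(u(X))_s=\sum_j\int_0^s\Theta^{-1}(A_ju)(X)\,dZ^j .
\]
Given $t>0$ and a relatively compact open neighbourhood $D$ of $x$, let $\sigma=t\wedge\tau_D$, where $\tau_D$ is the exit time of $X$ from $D$. A \emph{control} is a predictable $\R^r$-valued process $k$ with $\E\int_0^\sigma|k|^2ds<\infty$. We study two properties of the point $x$.

\smallskip
\noindent\textbf{(C)} For all $D$, $t$ and $v\in T_xM$ there is a control $k$ with
\begin{equation}\label{control}
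\sum_j\int_0^\sigma X_{s*}^{-1}A_j(X_s)\,k^j_s\,ds=v\quad\text{a.s.}
\end{equation}
\noindent\textbf{(F)} For all $D$, $t$ and $v\in T_xM$ there is a control $k$ such that
\begin{equation}\label{formula}
(du)_xv=\E\Bigl[\SA(u(X))_\sigma\int_0^\sigma\langle k,dZ\rangle\Bigr]
\end{equation}
for every target $(N,\nabla)$ and every $u$ harmonic near $\bar D$.
\smallskip

Both hold if $L$ is elliptic \cite{AT98,AT10}. Arnaudon and Thalmaier \cite{AT10} showed that (C) implies (F) and asked when \eqref{control} can be solved (their Problem~5.3). They gave an example, due to Picard, in which it cannot. For general hypoelliptic $L$ their method leads to a formula with an additional term containing $\nabla\Theta$, and hence derivatives of the curvature of $N$. They left open whether this term can be avoided. For scalar semigroups, explicit formulas for special degenerate systems were later found by Guillin and Wang \cite{GW} and by Wang and Zhang \cite{WZ}.

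Theorem~\ref{main} answers both questions. Start from the module generated by $A_1,\dots,A_r$. Whenever $V,W_1,\dots,W_r$ are in the module and the operator
\[
[L,V]+\sum_jA_j\circ W_j+fL
\]
is a vector field for some function $f$, adjoin that vector field. Then (F) holds wherever the resulting module spans the tangent space, and on a dense open set it holds only there. A restricted form of the rule decides (C). On a Carnot group, for instance, (F) holds if and only if the range of $\sum_j(\operatorname{ad}A_j)^2$ contains all layers of degree at least three. Thus the additional term can be removed in Picard's example, but not in general, even for Riemannian targets.

The main use of \eqref{formula} is to estimate $du$ without derivatives of the curvature of $N$. Theorem~\ref{grad} shows that such an estimate needs nothing beyond (H). For harmonic maps into a Cartan--Hadamard manifold, or into a regular ball with centre $o$, we prove
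\[
\sup_{D'}|du|^2\le C\int_D\operatorname{dist}(o,u)^2,\qquad D'\Subset D,
\]
where $C$ involves neither $\dim N$ nor a lower bound for the curvature of $N$. In the elliptic case, estimates of this type are due to Cheng \cite{Cheng} and Choi \cite{Choi}. Picard proved smoothness of continuous harmonic maps under H\"ormander's condition \cite{P00}, and gradient estimates for a class of hypoelliptic diffusions \cite{P02}. Bounds of Cheng--Choi type for the horizontal part of $du$ are known on pseudo-Hermitian manifolds \cite{CDRZ} and totally geodesic foliations \cite{Luo}. Lipschitz regularity for CAT(0) targets is known on Heisenberg groups \cite{AGJ}. These last three works concern symmetric operators with additional geometric structure.

The proofs borrow two ideas. From Kohn \cite{K73,K79} we take the device of showing that the vector fields which satisfy an estimate form a module stable under certain operations. From Buckdahn, Quincampoix and Tessitore \cite{BQT} and Goreac \cite{Go}, who treat approximate controllability with constant coefficients, we take the use of a dual backward equation and of its invariant subspaces.

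Section~\ref{S2} introduces the dual processes. Section~\ref{S3} contains the bracket conditions and the characterization theorem, whose two directions are proved in Sections~\ref{S4} and~\ref{S5}. Examples follow in Section~\ref{S6}, and the gradient estimate is proved in Section~\ref{S7}.

\section{Covectors along the Diffusion}\label{S2}\noindent
For a vector field $V$ set
\[
KV=[A_0,V]-\tfrac12\sum_j[A_j,[A_j,V]].
\]
As differential operators,
\begin{equation}\label{comm}
[L,V]=KV+\sum_jA_j\circ[A_j,V].
\end{equation}
The Jacobi operator of a harmonic map $u$ acts on sections of $u^*TN$ by
\[
\CJ J=\nabla_0J+\tfrac12\sum_j\bigl(\nabla_j\nabla_jJ+R(J,A_ju)A_ju\bigr).
\]
The definition of $\Theta$ amounts to the It\^o formula
\begin{equation}\label{theta}
d\bigl(\Theta^{-1}J(X)\bigr)=\sum_j\Theta^{-1}\nabla_jJ\,dZ^j+\Theta^{-1}\CJ J\,ds .
\end{equation}
Since $\nabla$ is torsion-free, $\nabla_V(Wu)-\nabla_W(Vu)=[V,W]u$. Therefore
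\[
\nabla_V\nabla_j(A_ju)=\nabla_j\nabla_j(Vu)+R(Vu,A_ju)A_ju-2\nabla_j([A_j,V]u)+[A_j,[A_j,V]]u,
\]
and applying $\nabla_V$ to \eqref{harm} gives
\begin{equation}\label{jacobi}
\CJ(Vu)=(KV)u+\sum_j\nabla_j([A_j,V]u).
\end{equation}

A control for one pair $(D,t)$, extended by zero, serves for all larger pairs. Until the end of Section~\ref{S5} we therefore take $t\le1$ and let $D$ be a small coordinate ball about $x$. Vector fields and functions are smooth near $\bar D$.

Let $\SX^0$ be the vector space of continuous adapted processes $\xi_s\in T^*_{X_s}M$, $0\le s\le\sigma$, such that for every vector field $V$
\begin{equation}\label{dual}
\begin{split}
d\xi(V)&=\sum_j\zeta_j(V)\,dZ^j+\beta(V)\,ds,\\
\beta(V)&=\xi(KV)+\sum_j\zeta_j([A_j,V]),
\end{split}
\end{equation}
and such that $\sup_s|\xi_s(V)|$ and $\int_0^\sigma|\zeta(V)|^2ds$ have moments of all orders. It\^o's formula gives
\begin{equation}\label{leib}
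\begin{split}
\zeta_j(fV)&=f\zeta_j(V)+(A_jf)\,\xi(V),\\
\beta(fV)&=f\beta(V)+\sum_j(A_jf)\,\zeta_j(V)+(Lf)\,\xi(V).
\end{split}
\end{equation}
Let $\SX\subset\SX^0$ be the subspace on which, in addition,
\begin{equation}\label{constraint}
\sum_j\zeta_j(U_j)=\xi(Y)\quad\text{whenever }Y=\sum_jA_j\circ U_j+fL\text{ is a vector field.}
\end{equation}
Here the $U_j$ are vector fields and $f$ is a function. The proviso says that the symmetric tensor $\sum_jA_j\odot(U_j+\frac f2A_j)$ vanishes.

\begin{lemma}\label{classes}
{\rm(a)} A process $\xi$ belongs to $\SX^0$ if and only if $\eta_s=\xi_s\circ X_{s*}$ is a $T_x^*M$-valued martingale on $[0,\sigma]$ with moments of all orders.

{\rm(b)} If $u$ is harmonic near $\bar D$ and $e\in T^*_{u(x)}N$, then $\xi=e\circ\Theta^{-1}\circ du$ belongs to $\SX$.
\end{lemma}

\begin{proof}
Up to time $\sigma$, the processes $X_*^{\pm1}$ and $\Theta^{-1}$ solve linear equations with bounded coefficients, so they have all moments.

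(a) Each of the two conditions makes $\eta$ an It\^o process, say $d\eta=\sum_j\eta_j\,dZ^j+b\,ds$. By \cite[Thm.~2.1]{AT10}, written in It\^o form,
\[
d(X_*^{-1}V)=\sum_jX_*^{-1}[A_j,V]\,dZ^j+X_*^{-1}\Bigl([A_0,V]+\tfrac12\sum_j[A_j,[A_j,V]]\Bigr)ds .
\]
Hence $\zeta_j(V)=\eta_j(X_*^{-1}V)+\xi([A_j,V])$, and the drift of $\xi(V)$ equals
\[
\xi(KV)+\sum_j\zeta_j([A_j,V])+b(X_*^{-1}V).
\]
So \eqref{dual} is equivalent to $b=0$. The moment conditions correspond by the Burkholder--Davis--Gundy inequality.

(b) By \eqref{theta} and \eqref{jacobi}, equation \eqref{dual} holds with $\zeta_j(V)=e\,\Theta^{-1}\nabla_j(Vu)$. Let $Y$ be as in \eqref{constraint}, and add $f$ times \eqref{harm} to $\sum_j\nabla_j(U_ju)$. In coordinates on $N$, with Christoffel symbols $\Gamma$, this gives
\[
\sum_j\nabla_j(U_ju)=Yu+\sum_j\Gamma\bigl(A_ju,\,U_ju+\tfrac f2A_ju\bigr)=Yu,
\]
because $\Gamma$ is symmetric.
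\end{proof}

\section{Two Bracket Conditions}\label{S3}\noindent
Consider the following rules for a $C^\infty$-module $\mathscr F$ of germs of vector fields.

\smallskip
\noindent\textbf{(R$^0$)} If $V$ and $[A_1,V],\dots,[A_r,V]$ lie in $\mathscr F$, then $KV\in\mathscr F$.

\noindent\textbf{(R)} If $V,W_1,\dots,W_r\in\mathscr F$, $f$ is a function, and $[L,V]+\sum_jA_j\circ W_j+fL$ is a vector field, then this vector field lies in $\mathscr F$.
\smallskip

Let $\SE^0_x$ and $\SE_x$ be the smallest modules of germs at $x$ that contain $A_1,\dots,A_r$ and are closed under (R$^0$) and (R), respectively. By \eqref{comm}, (R$^0$) is the case $W_j=-[A_j,V]$, $f=0$ of (R). The identities $[A_i,A_j]=A_i\circ A_j-A_j\circ A_i$ and $A_0=L-\frac12\sum_jA_j\circ A_j$ then show that
\begin{equation}\label{first}
A_0,\quad [A_i,A_j],\quad KA_j\ \in\SE_x\qquad(1\le i,j\le r).
\end{equation}

\smallskip
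\noindent\textbf{Condition (B)} holds at $x$ if there are $V_1,\dots,V_n\in\SE_x$ such that $\det(V_1,\dots,V_n)$ does not vanish to infinite order at $x$.

\noindent\textbf{Condition (B$^0$)} is the same requirement for $\SE^0_x$.

\begin{thm}\label{main}
Assume {\rm(H)}.
\begin{itemize}
\item[(i)] At every point, {\rm(B)} implies {\rm(F)}, and {\rm(B$^0$)} implies {\rm(C)}.
\item[(ii)] There is a dense open set $M'\subset M$ on which both converses hold. More precisely, let $x\in M'$, let $D$ be small and $t>0$.

If {\rm(B)} fails at $x$, there are a harmonic map $u$ near $\bar D$ and $v\in T_xM$ such that no real random variable $\Phi$ satisfies $(du)_xv=\E[\SA(u(X))_\sigma\,\Phi]$.

If {\rm(B$^0$)} fails at $x$, then for some $v$ equation \eqref{control} has no predictable solution with $(\int_0^\sigma|k|^2ds)^{1/2}\in\bigcup_{p>1}L^p$.
\item[(iii)] If $M$ is connected and $M,A_0,\dots,A_r$ are real analytic, then each of {\rm(B)} and {\rm(B$^0$)} holds everywhere or nowhere. Consequently {\rm(F)} holds at all points if and only if {\rm(B)} holds at one point, and likewise for {\rm(C)} and {\rm(B$^0$)}.
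\end{itemize}
\end{thm}

We first settle the algebraic part (iii). Put $E_x=\{V(x):V\in\SE_x\}$, and define $E_x^0$ similarly. An element of $\SE_x$ is produced by finitely many operations, so it has a representative whose germs at nearby points $y$ lie in $\SE_y$. Thus $\dim E_x$ is lower semicontinuous, and it is locally constant on a dense open set. There $E$ is a subbundle and $\SE_x$ consists of all germs of its sections. The same applies to $E^0$.

On subbundles the rules reduce to linear algebra. Let $F$ be a subbundle containing $A_1,\dots,A_r$. For $V\in\Gamma(F)$ the class of $[A_j,V]$ modulo $F$ is tensorial in $V$. Substitute $U_j=[A_j,V]+W_j$. The inputs of (R) become the smooth triples $(V,U,f)$ that satisfy the pointwise linear conditions
\begin{equation}\label{triples}
V\in F,\qquad U_j\equiv[A_j,V]\bmod F,\qquad\sum_jA_j\odot\bigl(U_j+\tfrac f2A_j\bigr)=0,
\end{equation}
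and the output is $\Pi(V,U,f)=KV+\sum_jA_j\circ U_j+fL$. For (R$^0$) one adds the conditions $U=0$, $f=0$. For a function $g$,
\begin{equation}\label{Kleib}
K(gV)=gKV-\sum_j(A_jg)[A_j,V]+\Bigl(A_0g-\tfrac12\sum_jA_j^2g\Bigr)V,
\end{equation}
whence
\begin{equation}\label{tensor}
\Pi(gV,gU,gf)\equiv g\,\Pi(V,U,f)\bmod F.
\end{equation}
So closedness of $\Gamma(F)$ may be tested on a frame of solutions of \eqref{triples}, whenever such a frame exists.

\begin{proof}[Proof of the first assertion of Theorem \ref{main}\,{\rm(iii)}]
Choose a maximal family $V_1,\dots,V_d$ of analytic germs in $\SE_x$ that is linearly independent over the field of meromorphic germs. Near $x$, off a proper analytic subset, it frames a subbundle $F\subset E$. By maximality, every analytic germ in $\SE_x$ takes values in $F$ at generic points.

Write $V=\sum_ic_iV_i$ and $U_j=\sum_i(c_i[A_j,V_i]+w_{ji}V_i)$. Then \eqref{triples} is a linear system for $(c,w,f)$ with analytic coefficients. By Cramer's rule it has analytic solutions near $x$ which form a basis of the solution space at generic points. For these solutions, $V$ and $W_j=\sum_i(w_{ji}-A_jc_i)V_i$ lie in $\SE_x$. The outputs are thus analytic germs in $\SE_x$, and lie in $F$ generically. By \eqref{tensor}, $\Gamma(F)$ is closed under (R) on a dense open subset of a neighbourhood of $x$, and $E=F$ there.

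It follows that $d$ is a locally constant function of $x$. If $d=n$, then $\det(V_1,\dots,V_n)$ is a nonzero analytic germ and (B) holds. If $d<n$, all determinants in (B) vanish identically. The argument for (B$^0$) is the same.
\end{proof}

\section{An Observability Inequality}\label{S4}\noindent
The following bookkeeping is used here and in Section~\ref{S7}. Fix a measure space and a weight $0\le\varphi\le1$, and put $\|G\|_m=\|\varphi^mG\|_{L^2}$. Suppose that each member of some class of solutions comes with finite nonnegative numbers $S_1\ge S_2\ge\cdots$ and $O$. Let $G$ be a function attached to each solution. We call $G$
\begin{itemize}
\item \emph{tame} if there is $d$ such that $\|G\|_m\le C_mS_{m-d}$ for all large $m$;
\item \emph{small} if for every $\ell\ge0$, all $m\ge m_0(\ell)$ and all $\varepsilon>0$,
\[
\|G\|_m\le\varepsilon S_{m+\ell}+C_{m,\ell,\varepsilon}\,O .
\]
\end{itemize}
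All constants must be independent of the solution. Both properties are preserved by sums and by pointwise domination up to a constant. We write $I_m\approx I_m'$ if there are a small $G_1$ and a tame $G_2$ such that, for all large $m$,
\[
|I_m-I'_m|\le C_m\int\varphi^{2m-2}|G_1|\,|G_2| .
\]

\begin{lemma}\label{absorb}
If $\|G\|_m^2\approx0$, then $G$ is small.
\end{lemma}

\begin{proof}
Let $d$ belong to $G_2$. Given $\ell$, put $h=\ell+d+2$. By the Cauchy--Schwarz inequality, and smallness of $G_1$ with $\ell+h$ in place of $\ell$,
\[
\|G\|_m^2\le C\|G_1\|_{m-h}\|G_2\|_{m+\ell+d}\le C(\varepsilon S_{m+\ell}+C_\varepsilon O)\,S_{m+\ell}.
\]
Now use Young's inequality.
\end{proof}

\begin{prop}\label{obs}
If {\rm(B)} holds at $x$ and $D$ is small enough, there is a constant $C$ such that
\begin{equation}\label{observ}
|\xi_0|^2\le C\,\E\int_0^\sigma\sum_j\xi_s(A_j)^2\,ds\qquad\text{for all }\xi\in\SX .
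\end{equation}
Under {\rm(B$^0$)} the same holds for all $\xi\in\SX^0$.
\end{prop}

\begin{proof}
Take $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\chi(x)=1$. Put $\psi_s=(t-s)\chi(X_s)$ and $\varphi_s=s\psi_s$, so that $\psi_\sigma=\varphi_\sigma=\varphi_0=0$. We use the measure $ds\otimes\mathbb P$ on $[0,\sigma]$, with $S_m=\|\xi\|_m$ and with $O^2$ the expectation in \eqref{observ}. Here $|\xi|^2=\sum_i\xi(\partial_i)^2$, and likewise $|\zeta|^2=\sum_{i,j}\zeta_j(\partial_i)^2$.

By \eqref{dual} and \eqref{leib}, $|\zeta(V)|+|\beta(V)|\le C_V(|\xi|+|\zeta|)$. So for $\omega=\psi$ or $\omega=\varphi$, and $m\ge1$, the drift of $\omega^{2m}|\xi|^2$ is at least
\begin{equation}\label{drift}
\tfrac12\omega^{2m}|\zeta|^2-C_m\omega^{2m-2}|\xi|^2 .
\end{equation}
Taking $\omega=\varphi$ and expectations gives $\|\zeta\|_m\le C_mS_{m-1}$. Hence all $\xi(V)$, $\zeta(V)$ and $\beta(V)$ are tame.

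Let $\SN$ be the module of germs $V$ at $x$ such that $\xi(V)$ is small for all sufficiently small $D$. It contains $A_1,\dots,A_r$.

\emph{Step 1: if $V\in\SN$, then $\zeta(V)$ is small, and for every $W$}
\begin{equation}\label{weak}
\E\int_0^\sigma\varphi^{2m}\beta(V)\,\xi(W)\,ds\approx0 .
\end{equation}
It\^o's formula for $\varphi^{2m}\xi(V)\xi(W)$ yields
\begin{multline*}
\Bigl|\E\int_0^\sigma\varphi^{2m}\bigl(\beta(V)\xi(W)+\xi(V)\beta(W)+\langle\zeta(V),\zeta(W)\rangle\bigr)ds\Bigr|\\
\le C_m\E\int_0^\sigma\varphi^{2m-2}\bigl(|\xi(V)||\xi(W)|+|\xi(V)||\zeta(W)|+|\zeta(V)||\xi(W)|\bigr)ds .
\end{multline*}
For $W=V$ this gives $\|\zeta(V)\|_m^2\approx0$, so $\zeta(V)$ is small. For general $W$ it then gives \eqref{weak}.

\emph{Step 2: $\SN$ is closed under the relevant rule.}
Let $V,W_j\in\SN$ and $f$ be an input, let $U_j=[A_j,V]+W_j$, and let $W=\Pi(V,U,f)$ be the output. By \eqref{dual} and \eqref{constraint},
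\[
\beta(V)=\xi(W)-\sum_j\zeta_j(W_j).
\]
For (R$^0$) we have $U=0$ and $f=0$, so this identity holds on all of $\SX^0$. The $\zeta_j(W_j)$ are small by Step~1. Thus \eqref{weak} gives $\|\xi(W)\|_m^2\approx0$, and $W\in\SN$.

\emph{Step 3: if $fV\in\SN$, then $(A_if)V\in\SN$ for $0\le i\le r$.}
Squaring the first identity in \eqref{leib} gives
\[
f^2|\zeta(V)|^2+\sum_j(A_jf)^2\xi(V)^2\le|\zeta(fV)|^2+C|\xi(fV)|\,|\zeta(V)| .
\]
By Step~1 and Lemma~\ref{absorb}, $f\zeta(V)$ is small and $(A_jf)V\in\SN$ for $j\ge1$. Repeating this with $A_jf$ in place of $f$, we find that $(A_jf)\zeta(V)$ is small and $(A_j^2f)V\in\SN$. For $W=(Lf)V$ the second identity in \eqref{leib} gives
\[
\xi(W)^2=\beta(fV)\xi(W)-(Lf)\,\xi(fV)\beta(V)-\sum_j(A_jf)\zeta_j(V)\,\xi(W).
\]
By \eqref{weak}, $W\in\SN$. Hence $(A_0f)V\in\SN$ too.

\emph{Step 4: conclusion.}
Let $f$ be the determinant in the bracket condition. By Step~2 and Cramer's rule, $f\partial_i\in\SN$ for all $i$. By (H), every partial derivative near $x$ is a combination, with smooth coefficients, of words in $A_0,\dots,A_r$. Since $f$ is not flat at $x$, some word applied to $f$ is nonzero at $x$. Step~3 therefore gives $\partial_i\in\SN$. So $|\xi|$ is small, and taking $\ell=0$, $\varepsilon=\frac12$ we get $S_m\le CO$ for some $m$.

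Finally, put $h_i(s)=\E[\psi_s^{2i}|\xi_s|^2;\,s<\sigma]$. Using \eqref{drift} with $\omega=\psi$ between the times $s\wedge\sigma$ and $\sigma$, we obtain $h_i(s)\le C_i\int_s^th_{i-1}$. After $2m+1$ iterations,
\[
t^{6m+2}|\xi_0|^2=h_{3m+1}(0)\le C\int_0^ts^{2m}h_m(s)\,ds=CS_m^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}]
By \eqref{observ}, $(\xi(A_j))_j\mapsto\xi_0(v)$ is a well-defined bounded linear functional on a subspace of the Hilbert space of controls. So there is a control $k$ with
\begin{equation}\label{riesz}
\xi_0(v)=\E\int_0^\sigma\sum_j\xi_s(A_j)\,k_s^j\,ds
\end{equation}
for all $\xi$ in $\SX$, respectively in $\SX^0$.

Under (B), apply this to the processes of Lemma~\ref{classes}\,(b). It\^o's isometry turns \eqref{riesz} into \eqref{formula}, evaluated on the arbitrary covector $e$.

Under (B$^0$), let $\eta$ be any bounded $T_x^*M$-valued martingale, and let $H$ be the left-hand side of \eqref{control}. By Lemma~\ref{classes}\,(a) and \eqref{riesz}, $\E[\eta_\sigma(v)]=\E[\eta_\sigma(H)]$. Since $\eta_\sigma$ is an arbitrary bounded $\mathscr F_\sigma$-measurable covector, $H=v$ a.s.
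\end{proof}

\section{Construction of Obstructions}\label{S5}\noindent
When a bracket condition fails we construct a dual process which annihilates all $A_j$. For a subbundle $F$ containing $A_1,\dots,A_r$, consider the bundle map
\[
\lambda_F\colon F\to(TM/F)^r,\qquad V\mapsto([A_j,V]\bmod F)_j .
\]
Its kernel does not depend on the choice of generators for the module spanned by the $A_j$. Let $M'$ be the dense open set on which $\operatorname{span}(A_1,\dots,A_r)$, $E$ and $E^0$ have locally constant rank, and on which the same is true of $\lambda_E$ and $\lambda_{E^0}$.

A \emph{derivation along $A_j$} is a linear operator $D_j$ on vector fields with $D_j(fV)=fD_jV+(A_jf)V$. Given such operators, put
\[
\CD V=KV+\sum_jD_j[A_j,V].
\]
From \eqref{Kleib} we get
\begin{equation}\label{Dleib}
\CD(fV)=f\CD V+\sum_j(A_jf)D_jV+(Lf)V .
\end{equation}

\begin{lemma}\label{correct}
Suppose that $\Gamma(F)$ is closed under {\rm(R$^0$)}, that $\lambda_F$ has constant rank, and that the $D_j$ preserve $\Gamma(F)$. Locally one can add to the $D_j$ endomorphisms of $TM$ vanishing on $F$, so that the new operator $\CD$ preserves $\Gamma(F)$.
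\end{lemma}

\begin{proof}
By \eqref{Dleib}, $V\mapsto\CD V\bmod F$ is a bundle map $F\to TM/F$. By (R$^0$) it vanishes on the subbundle $\ker\lambda_F$. It therefore factors through $\lambda_F$: there are smooth endomorphisms $T_j$ of $TM/F$ with $\CD V\equiv-\sum_jT_j[A_j,V]$ for $V\in\Gamma(F)$. Lift $T_j$ to an endomorphism of $TM$ vanishing on $F$, and replace $D_j$ by $D_j+T_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii)}]
At $x\in M'$, conditions (B) and (B$^0$) mean that $E_x=T_xM$ and $E^0_x=T_xM$, respectively. The restriction $t\le1$ plays no role in what follows.

\emph{The control problem.} Suppose $E_x^0\ne T_xM$. Complete a local frame of $E^0$ to a frame of $TM$, and define the $D_j$ to vanish on this frame. Correct them by Lemma~\ref{correct}. Choose $\xi_0$ annihilating $E^0_x$, and $v$ with $\xi_0(v)\ne0$. Solve the linear equation
\begin{equation}\label{linear}
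d\xi(V)=\sum_j\xi(D_jV)\,dZ^j+\xi(\CD V)\,ds
\end{equation}
for $V$ in the frame. By \eqref{Dleib} it then holds for all $V$, so $\xi\in\SX^0$.

For $V$ in the frame of $E^0$, the equations \eqref{linear} form a closed linear system with zero initial data. Hence $\xi$ annihilates $E^0$, and in particular $\xi(A_j)=0$. Suppose $k$ solved \eqref{control} with the stated integrability. Since $\eta=\xi\circ X_*$ is a martingale with all moments, H\"older's inequality and Fubini's theorem would give
\[
\xi_0(v)=\E[\eta_\sigma(v)]=\E\int_0^\sigma\sum_j\xi_s(A_j)k_s^j\,ds=0,
\]
a contradiction.

\emph{The derivative formula.} Suppose $E_x\ne T_xM$. Then $\operatorname{span}(A_1,\dots,A_r)$ has positive rank near $x$, since otherwise (H) and $A_0\in\SE_x$ would force $E_x=T_xM$. We construct a torsion-free connection on a neighbourhood $N$ of $x$ such that
\begin{equation}\label{goal}
u=\mathrm{id}\text{ is harmonic, and }\nabla_1,\dots,\nabla_r,\ \CJ\text{ preserve }\Gamma(E).
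\end{equation}

Rule (R) depends only on $L$ and on the module generated by $A_1,\dots,A_r$, because $(gA_j)\circ W=A_j\circ(gW)-(A_jg)W$. The same is true of \eqref{goal}. Take the square root of the symbol of $L$ on $\operatorname{span}(A_1,\dots,A_r)$ and adjust $A_0$. For the construction we may thus assume that $A_1,\dots,A_r$ are linearly independent.

Complete them by fields $B_\alpha$ first to a frame of $E$, and then to a frame of $TM$. Put
\[
D_jA_i=\tfrac12[A_j,A_i]-\tfrac2r\,\delta_{ij}A_0\quad(1\le i,j\le r),\qquad D_jB_\alpha=0 .
\]
By \eqref{first} these derivations preserve $\Gamma(E)$. Correct them by Lemma~\ref{correct}, which leaves $D_jA_i$ unchanged. Now define a connection on the frame by
\[
\nabla_{A_j}=D_j,\qquad\nabla_{B_\alpha}A_j=D_jB_\alpha-[A_j,B_\alpha],\qquad\nabla_{B_\alpha}B_{\alpha'}=\tfrac12[B_\alpha,B_{\alpha'}].
\]
It is torsion-free, and $A_0+\frac12\sum_j\nabla_{A_j}A_j=0$. So the identity is harmonic, and $\CJ=\CD$ by \eqref{jacobi}. This proves \eqref{goal}.

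Choose $e\in T_x^*M$ annihilating $E_x$, and $v$ with $e(v)\neq0$. By \eqref{theta} and \eqref{goal}, the values of $e\circ\Theta^{-1}$ on a frame of $E$ solve a closed linear system with zero initial data. Thus $e(\SA(u(X)))\equiv0$, whereas $e((du)_xv)\ne0$.
\end{proof}

\section{Examples and Counterexamples}\label{S6}\noindent
We begin with cases in which the conditions can be read off directly.

\begin{example}
For the Grushin fields $A_1=\partial_1$, $A_2=x^1\partial_2$, the determinant $x^1$ is nowhere flat. So (C) holds, which recovers \cite[Ex.~6.1]{AT10}.

If $A_1,\dots,A_r$ commute, then $[A_0,A_j]=KA_j\in\SE^0_x$. Hence (C) holds as soon as the $A_j$ and $[A_0,A_j]$ span. This covers kinetic Langevin equations with any smooth force. It also covers the Asian option model of \cite[Ex.~7.3]{AT10} with any smooth positive volatility.
\end{example}

\begin{example}
Suppose that the fields $A_j$, $[A_i,A_j]$ and $KA_j$, $1\le i,j\le r$, span $TM$. By \eqref{first}, (B) holds for $L$ on $M$ and for $L-\partial_t$ on $\R\times M$. So \eqref{formula} is valid for harmonic maps and for the nonlinear heat equation. This includes all systems of step two, and in particular Picard's example \cite[Ex.~6.2]{AT10}, where (C) fails.
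\end{example}

\begin{prop}\label{carnot}
Let $M$ be a Carnot group with Lie algebra $\fg=\fg_1\oplus\dots\oplus\fg_s$. Let $A_0=0$, let $A_1,\dots,A_r$ be a basis of $\fg_1$, and put $\Delta=\sum_j(\operatorname{ad}A_j)^2$. Then {\rm(C)} holds if and only if $\fg$ is abelian, and {\rm(F)} holds if and only if
\[
\fg=\fg_1\oplus\fg_2\oplus\Delta\fg .
\]
\end{prop}

\begin{proof}
By left invariance $M'=M$, so it suffices to decide (B) and (B$^0$). On $\fg$ we have $K=-\frac12\Delta$. If $\Delta\fg_i=\fg_{i+2}$ for all $i$, then \eqref{first}, (R$^0$) and induction give $\fg\subset\SE_x$.

Conversely, let $F$ be the left-invariant subbundle defined by $\fg_1\oplus\fg_2\oplus\Delta\fg$. The system \eqref{triples} has a frame of left-invariant solutions. Its last equation forces $U_j=-\frac f2A_j+\sum_i\omega_{ji}A_i$ with $\omega$ antisymmetric. The output is then
\[
-\tfrac12\Delta V+\tfrac12\sum_{i,j}\omega_{ji}[A_j,A_i],
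\]
which lies in $F$. By \eqref{tensor}, $E\subset F$.

In the same way $E^0\subset\fg_1\oplus\Delta\fg$, which is a proper subspace unless $\fg_2=0$.
\end{proof}

For the model filiform groups with their standard generators, $\Delta\fg_i=\fg_{i+2}$, so (F) holds in every step. For free nilpotent groups of rank $r\ge2$, (F) holds exactly when $s\le2$ or $(r,s)=(2,3)$. Indeed, for $r\ge3$ we have $\dim\fg_3=(r^3-r)/3>\dim\fg_1$. For $r=2$ we have $\Delta\fg_1=\fg_3$, but $\dim\fg_4=3>\dim\fg_2$.

The connection built in Section~\ref{S5} need not be metric. The next example shows that restricting to Riemannian targets does not rescue the formula.

\begin{example}\label{riem}
On $\R^6$ take $A_0=0$ and
\[
A_1=\partial_1,\qquad A_2=\partial_2,\qquad A_3=\partial_3+x^1\partial_4+x^2\partial_5+x^1x^2\partial_6 .
\]
Put $W_1=[A_1,A_3]$, $W_2=[A_2,A_3]$ and $T=\partial_6$. The only further nonzero brackets among these six fields are $[A_2,W_1]=[A_1,W_2]=T$. Let $N=\R^6$ carry the metric $g$ for which
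\[
A_1,\quad A_2,\quad A_3,\quad W_1-x^6A_2,\quad W_2-x^6A_1,\quad T
\]
is an orthonormal frame. Thus $g(A_2,W_1)=g(A_1,W_2)=x^6$, and all other $g(A_j,W_i)$ vanish. For $V$ among the $A_i$, $W_i$ and $T$, Koszul's formula gives
\begin{align*}
g(\nabla_{A_j}A_j,V)&=A_j\,g(A_j,V)-g([A_j,V],A_j)=0,\\
2g(\nabla_{A_j}T,V)&=T\,g(A_j,V)-g([A_j,V],T)=0 .
\end{align*}
So $u=\mathrm{id}$ is harmonic and $\nabla_TA_j=\nabla_{A_j}T=0$, whence $R(T,A_j)A_j=0$. Since $R(\,\cdot\,,A_j)A_j$ is symmetric, the operators $\nabla_j$ and $\CJ$ preserve $\Gamma(T^\perp)$. As in Section~\ref{S5}, $\SA(u(X))$ stays orthogonal to $T=du(T)$. No weight can therefore produce $du(T)$, at any starting point.
\end{example}

\section{Gradient Estimates in the General Hypoelliptic Case}\label{S7}\noindent
From now on $N$ is Riemannian. Let $\kappa\ge0$. A geodesic ball $B(o,\varrho)$ is called \emph{regular} if $\exp_o$ maps the tangent ball of radius $\varrho$ diffeomorphically onto it, its sectional curvatures are at most $\kappa$, and $\sqrt\kappa\,\varrho<\pi/2$. A Cartan--Hadamard manifold counts as a regular ball with $\kappa=0$ and $\sqrt\kappa\,\varrho=0$. We fix an auxiliary metric on $M$ to measure $du$ and volumes, and write $|Au|^2=\sum_j|A_ju|^2$.

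\begin{thm}\label{grad}
Assume {\rm(H)}. Let $D'\Subset D\Subset M$ be open and $0<\theta<\pi/2$. There is a constant $C$, depending only on $\theta$ and on the data on $M$, with the following property. Every harmonic map $u$ from $D$ into a regular ball $B(o,\varrho)$ with $\sqrt\kappa\,\varrho\le\theta$ satisfies
\begin{equation}\label{estimates}
\sup_{D'}|du|^2\le C\int_D|Au|^2\qquad\text{and}\qquad\sup_{D'}|du|^2\le C\int_D\operatorname{dist}(o,u)^2 .
\end{equation}
The first inequality also holds for harmonic maps into any manifold of nonpositive sectional curvature.
\end{thm}

The bound $\pi/2$ is optimal for the second inequality, since the equator of a sphere can be traversed at arbitrarily high speed.

Section~\ref{S4} used only identities linear in $du$. The new ingredient here is quadratic: Koszul's formula for the pull-back metric, integrated over $M$. We need two preparations. The first is a mean value inequality with polynomial dependence on the radius.

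\begin{lemma}\label{mean}
Fix $c\ge0$ and a chart about $x$. There are a neighbourhood $U$ of $x$ and constants $C,\nu$ such that
\[
F(y)\le C\rho^{-\nu}\int_{B(y,\rho)}F
\]
for every coordinate ball $B(y,\rho)\subset U$ and every $C^2$ function $F\ge0$ on it with $(L+c)F\ge0$.
\end{lemma}

\begin{proof}
By (H), the operator $L$ does not vanish at $x$. So on a small ball $U$ there is a smooth $\omega>0$ with $(L+c)\omega\le-1$. By It\^o's formula the measures
\[
G_y(f)=\E_y\int_0^{\tau_U}e^{cs}f(X_s)\,ds
\]
have mass at most $\omega(y)$. They satisfy $PG_y=-\delta_y$ in $U$, where $P=L^*+c$. By H\"ormander's theorem \cite{H67}, $G_y$ has a smooth density away from $y$.

We use the subelliptic estimate for $P$, see \cite{K73} or \cite[Sect.~22.2]{H85}: there is $\delta>0$ such that for all $s\in\R$ and $f\in C_c^\infty(U)$,
\[
\|f\|_{H^{s+\delta}}+\sum_j\|A_jf\|_{H^{s+\delta}}\le C_s\bigl(\|Pf\|_{H^s}+\|f\|_{H^s}\bigr).
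\]
Apply it to $f=\chi G_y$ for nested cutoffs $\chi$ supported in $\{\rho/4<|\cdot-y|<\rho\}$. Here $Pf=[P,\chi]G_y$ is a combination of $G_y$ and the $A_jG_y$, whose coefficients have derivatives polynomially bounded in $1/\rho$. For $s=-n-1$ the norms are controlled by the mass of $G_y$. After finitely many steps, the $C^1$ norm of $G_y$ on $\{\rho/2\le|\cdot-y|\le3\rho/4\}$ is bounded by a constant times a power of $1/\rho$.

Now let $\chi\ge0$ equal $1$ on $B(y,\rho/2)$ and have support in $B(y,3\rho/4)$. Then
\[
F(y)=-G_y\bigl((L+c)(\chi F)\bigr)\le-\int\Bigl(FL\chi+\sum_j(A_j\chi)A_jF\Bigr)G_y ,
\]
and an integration by parts completes the proof.
\end{proof}

The second preparation is a weighted Bochner inequality, with a weight of the kind used in \cite{Choi}. Put
\[
\mu=\kappa|Au|^2,\qquad b=\tfrac12\cos\theta,\qquad\psi=\cos\bigl(\sqrt\kappa\operatorname{dist}(o,u)\bigr)-b\in[b,1].
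\]
Hessian comparison gives
\begin{equation}\label{psi}
2L\psi\le-\mu(\psi+b)\le-(1+b)\,\mu\psi .
\end{equation}
For nonpositive curvature we take $\kappa=0$. Then $\mu=0$, $\psi$ is constant, and no ball is needed.

For sections $J,J'$ of $u^*TN$ define
\begin{align*}
Q(J,J')&=\sum_j\bigl(\langle\nabla_jJ,\nabla_jJ'\rangle-\langle R(J,A_ju)A_ju,J'\rangle\bigr),\\
q(J)^2&=Q(J,J)+2\mu|J|^2 .
\end{align*}
The symmetric form $Q_1=Q+\mu\langle\cdot,\cdot\rangle$ satisfies $Q_1(J,J)\ge\sum_j|\nabla_jJ|^2$. Consequently $q$ is a pointwise seminorm, and
\[
\sum_j|\nabla_jJ|^2+\mu|J|^2\le q(J)^2,\qquad|Q(J,J')|\le q(J)\,q(J').
\]
Moreover $q(fJ)\le|f|\,q(J)+C_f|J|$ for smooth $f$, and
\begin{equation}\label{bochner}
L|J|^2=Q(J,J)+2\langle\CJ J,J\rangle .
\end{equation}
All of this extends to finite tuples of sections by summing over the components.

\begin{lemma}\label{weighted}
Let $p$ be an even integer with $(p-2)b\ge3$. For every section or tuple $J$,
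\[
2L\bigl(\psi^{2-p}|J|^p\bigr)\ge\psi^{2-p}|J|^{p-2}\bigl(q(J)^2-2p\,|J|\,|\CJ J|\bigr).
\]
\end{lemma}

\begin{proof}
Both sides vanish where $J=0$. Elsewhere let $F=\psi^{2-p}|J|^p$, $\alpha=(A_j\log|J|)_j$ and $\gamma=(A_j\log\psi)_j$. By \eqref{psi} and \eqref{bochner},
\begin{multline*}
\frac{2LF}F\ge p\,\frac{Q_1(J,J)}{|J|^2}-2p|\alpha|^2-2p\frac{|\CJ J|}{|J|}+\bigl((p-2)b-2\bigr)\mu\\
+(p-2)|\gamma|^2+|p\alpha-(p-2)\gamma|^2 .
\end{multline*}
The last line is at least $\frac{p^2}{p-1}|\alpha|^2\ge(p+1)|\alpha|^2$. Since $|\alpha|^2|J|^2\le Q_1(J,J)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grad}]
Hessian comparison gives $L\operatorname{dist}(o,u)^2\ge\theta\cot\theta\,|Au|^2$. Integrating this against a cutoff, we see that the second inequality in \eqref{estimates} follows from the first on an intermediate domain. It suffices to prove the first near a given point $x\in D$. No constant below depends on $u$ or $N$.

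In a chart about $x$, regard $du$ as the tuple $(\partial_1u,\dots,\partial_nu)$. By \eqref{jacobi},
\begin{equation}\label{Jbound}
|\CJ(Vu)|+q(Vu)\le C_V\bigl(|du|+q(du)\bigr).
\end{equation}
By Lemma~\ref{weighted}, $F=\psi^{2-p}|du|^p$ therefore satisfies $(L+c)F\ge0$ near $x$ for some $c$. Take $U\Subset D$ as in Lemma~\ref{mean}. Integrating \eqref{psi} against a cutoff shows that
\begin{equation}\label{mu}
\int_U\mu\le C .
\end{equation}

Choose $\varphi\in C_c^\infty(U)$ with $0\le\varphi\le1$ and $\varphi=1$ near $x$. We use the terminology of Section~\ref{S4} for Lebesgue measure on $U$, with
\[
S_m=\sup_U\varphi^m|du|,\qquad O^2=\int_U|Au|^2 .
\]
By \eqref{bochner} and \eqref{Jbound}, $L|du|^2\ge\frac12q(du)^2-(C+2\mu)|du|^2$. Integration against $\varphi^{2m}$, together with \eqref{mu}, gives $\|q(du)\|_m\le C_mS_{m-1}$. Hence all $Vu$, $q(Vu)$ and $\CJ(Vu)$ are tame.

Let $\SN$ be the module of vector fields $V$, smooth near $\bar U$, such that $Vu$ is small. It contains $A_1,\dots,A_r$.

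\emph{Step 1: if $V\in\SN$, then $q(Vu)$ is small.}
Write $J=Vu$ and $G=|J|+|\CJ J|$, so that $\|G\|_{m+1}\le C_mS_m$. Given $\ell$, put $h=(p-1)\ell+3$. Use H\"older's inequality with \eqref{mu}, and then Lemma~\ref{weighted} integrated against $\varphi^{pm}$:
\begin{align*}
\|\sqrt\mu\,J\|_m^p&\le C\int\varphi^{pm}\mu|J|^p\le C\int\varphi^{pm-2}|J|^{p-1}G\\
&\le CS_{m+\ell}^{p-2}\,\|J\|_{m-h}\,\|G\|_{m+\ell+1}\le CS_{m+\ell}^{p-1}\,\|J\|_{m-h}.
\end{align*}
As in Lemma~\ref{absorb}, it follows that $\sqrt\mu\,J$ is small. It is also tame. Integrating \eqref{bochner} against $\varphi^{2m}$ now gives $\|q(J)\|_m^2\approx0$.

In particular $A_0\in\SN$, because $|A_0u|\le\sum_jq(A_ju)$ by \eqref{harm}.

\emph{Step 2: brackets with $A_1,\dots,A_r$.}
Let $V\in\SN$, $0\le i\le r$ and $W=[A_i,V]$. Write $g(V,V')=\langle Vu,V'u\rangle$ for the pull-back metric. Koszul's formula does not require $g$ to be nondegenerate, and it reads
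\begin{multline*}
2\langle\nabla_i(Vu),Wu\rangle=|Wu|^2+A_i\,g(V,W)+V\,g(A_i,W)-W\,g(A_i,V)\\
-g([A_i,W],V)-g([V,W],A_i).
\end{multline*}
Multiply by $\varphi^{2m}$, and integrate the three derivative terms by parts. Each of the last five terms then contributes at most $C_m\int\varphi^{2m-1}(|Vu|+|A_iu|)\,|du|$. Since $V,A_i\in\SN$,
\begin{equation}\label{koszul}
\|Wu\|_m^2\approx2\int\varphi^{2m}\langle\nabla_i(Vu),Wu\rangle .
\end{equation}
If $i\ge1$, then $|\nabla_i(Vu)|\le q(Vu)$ is small. By Lemma~\ref{absorb}, $W\in\SN$.

\emph{Step 3: brackets with $A_0$.}
Let $V\in\SN$ and $W=[A_0,V]$. By the definitions of $\CJ$ and $Q$,
\[
\langle\nabla_0(Vu),Wu\rangle=\langle\CJ(Vu),Wu\rangle+\tfrac12Q(Vu,Wu)-\tfrac12\sum_jA_j\langle\nabla_j(Vu),Wu\rangle .
\]
By Step~1, the integrals of the last two terms against $\varphi^{2m}$ are $\approx0$. By \eqref{jacobi},
\[
\CJ(Vu)-Wu=\sum_j\Bigl(\nabla_j([A_j,V]u)-\tfrac12[A_j,[A_j,V]]u\Bigr),
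\]
and this is small by Steps~1 and~2. Therefore
\[
\int\varphi^{2m}\langle\nabla_0(Vu),Wu\rangle\approx\|Wu\|_m^2 .
\]
Comparison with \eqref{koszul} for $i=0$ gives $\|Wu\|_m^2\approx2\|Wu\|_m^2$. Thus $\|Wu\|_m^2\approx0$, and $W\in\SN$.

\emph{Step 4: conclusion.}
The module $\SN$ contains all iterated brackets of $A_0,\dots,A_r$. By (H), $|du|$ is small.

Let $\Lambda$ be the Lipschitz constant of $\varphi$, and let $\varphi(y)>0$. On the ball about $y$ of radius $\varphi(y)/(2\Lambda)$ we have $\varphi\ge\varphi(y)/2$. Apply Lemma~\ref{mean} to $F$ on this ball, with $\nu$ taken to be an integer. For large $m$,
\[
\varphi(y)^{pm}|du(y)|^p\le C\int\varphi^{pm-\nu}|du|^p\le CS_m^{p-2}\,\|du\|_{m-\nu}^2 .
\]
Hence $S_m\le C\|du\|_{m-\nu}$. Smallness of $|du|$ with $\ell=\nu$ now gives $S_m\le\frac12S_m+CO$, and the theorem follows.
\end{proof}

For dilation-invariant operators the estimate scales, and Cheng's Liouville theorem follows. This applies to all Carnot groups and to the homogeneous Kolmogorov operators on space-time.

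\begin{cor}
Let $M=\R^n$ carry dilations $\delta_\lambda$ with positive weights, for which $A_1,\dots,A_r$ are homogeneous of degree one and $A_0$ is homogeneous of degree two. Assume {\rm(H)}, and let $B_1,B_2$ be the balls of radii $1,2$ about $0$. Let $u$ be harmonic on $\delta_\lambda B_2$, with values in a regular ball as in Theorem~\ref{grad}. Then for every iterated bracket $V$ of degree $d\ge1$,
\[
\sup_{\delta_\lambda B_1}|Vu|\le C_{V,\theta}\,\lambda^{-d}\sup_{\delta_\lambda B_2}\operatorname{dist}(o,u).
\]
In particular, an entire harmonic map into a regular ball of finite radius is constant. So is an entire harmonic map into a Cartan--Hadamard manifold for which $\lambda^{-1}\sup_{\delta_\lambda B_2}\operatorname{dist}(o,u)\to0$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{grad} to the harmonic map $u\circ\delta_\lambda$. For the last two statements let $\lambda\to\infty$ and use (H).
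\end{proof}

\section{Concluding Remarks}\noindent
1. Arnaudon and Thalmaier \cite[Sect.~9]{AT10} asked what time changes and rotations of $Z$ can add to Girsanov's transformation. These three variations also underlie Krylov's quasiderivatives \cite{Kr}. For linearly independent $A_1,\dots,A_r$, the constraint \eqref{constraint} reduces to
\[
\zeta_i(A_j)-\zeta_j(A_i)=\xi([A_i,A_j]),\qquad\sum_j\zeta_j(A_j)=-2\,\xi(A_0).
\]
We regard these identities as the infinitesimal forms of invariance under rotations and time changes. In this sense the gain from those two variations is the passage from (B$^0$) to (B).

2. The control in Theorem~\ref{main} comes from the Riesz representation theorem, and we have no closed expression for it. For smooth, non-analytic systems the theorem does not decide (F) or (C) at those points of the nowhere dense set $M\setminus M'$ where the corresponding bracket condition fails. The general proof of necessity uses affine targets. For Riemannian targets we have only Example~\ref{riem}.

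3. Theorem~\ref{grad} is an a priori estimate for smooth maps into smooth targets, and its proof uses finitely many brackets. We do not know whether it survives when (H) is replaced by integrability of the inverse Malliavin covariance.

\end{document}
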